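# Abstract homomorphisms of Kac-Moody groups of indefinite type, and their extension to the monoids

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe the abstract homomorphisms from a Kac-Moody group of indefinite type to an arbitrary Kac-Moody group, both symmetrizable and over fields of characteristic zero.

Every such homomorphism is a ring homomorphism into a finite dimensional algebra, followed by an algebraic homomorphism. It is the commuting product of two homomorphisms, one preserving and one exchanging the two maximal unipotent subgroups. Up to the Chevalley automorphism, both extend to Mokler's monoids.

If the target is indecomposable and the image is Zariski dense, the homomorphism is a field embedding followed by an isomorphism. In the simply laced case the first two results hold over every commutative ring.

## Introduction

Kac and Peterson attached a group $G$ to a Kac-Moody algebra [KP1], and gave it a coordinate ring of strongly regular functions [KP2]. Mokler showed that this ring belongs to a monoid $\hat G$ with unit group $G$, which resembles a reductive algebraic monoid [M]. Both the ring and the monoid are built from highest weight modules. Lowest weight modules give a second, inequivalent structure on the same group.

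One would like to know whether homomorphisms respect these structures. For simple algebraic groups the model is the theorem of Borel and Tits [BT]: an abstract homomorphism with dense image comes from a field embedding and an isogeny. Without density they conjectured a similar description, with a finite dimensional algebra in place of the field. I. Rapinchuk proved results of this kind for Chevalley groups over commutative rings [Ra].

For Kac-Moody groups the following was known.

- The isomorphisms were determined by Caprace and Mühlherr [CM1], [CM2], and by Caprace [C]. Their method requires that finite dimensional subgroups have bounded images.
- For homomorphisms this can fail. Hainke showed that an embedding of a Chevalley group is bounded if the field is algebraic over $\mathbb Q$, but can be unbounded if the field has infinite transcendence degree [H].
- Farahmand Parsa, Horn and Köhl proved superrigidity theorems for arithmetic and $S$-arithmetic subgroups, with 2-spherical source and target [FHK], [FK]. Over finite fields, Caprace and Rémy obtained superrigidity by treating the group as a lattice [CR].
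- Compatibility with the positive roots was studied for two special kinds of Lie algebra embeddings: root gradings [BR], and embeddings given by $\pi$-systems of real roots [CRRRV].

Here we treat all homomorphisms $\varphi:G(k)\to G'$, where $G(k)$ is of indefinite type over any field $k$ of characteristic zero. We assume nothing about boundedness, density or 2-sphericity. We prove:

- $\varphi$ has the form conjectured by Borel and Tits for algebraic groups (Theorem 4.2 a). So Hainke's phenomenon does not occur in indefinite type.
- After conjugation, $\varphi$ is a commuting product $\varphi_+\varphi_-$ with
$$\varphi_+(U^\pm)\subseteq U'^\pm,\qquad \varphi_-(U^\pm)\subseteq U'^\mp$$
(Theorem 4.2 b).
- $\varphi_+$, and $\varphi_-$ composed with the Chevalley automorphism, extend to the monoids (Theorem 5.1).
- The theorem of Borel and Tits holds for the Zariski topology of the strongly regular functions (Theorem 5.2).

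For simply laced diagrams the first two statements hold for the Steinberg group over any commutative ring. In particular they apply to $E_{10}(\mathbb Z)$, without passing to a subgroup.

Section 1 fixes the notation. In Section 2 we pass to Lie algebras by taking logarithms. This follows an old pattern, compare [St], and uses fixed points on buildings as in [C]. The main new step is in Section 3. We split the image of a root vector of large height into its positive and negative triangular parts. These parts commute, and in indefinite type the splitting extends to the whole Lie algebra. Sections 4 and 5 contain the main theorems. Section 6 shows that the finite dimensional algebra cannot always be chosen reduced.

## 1 Preliminaries

$K$ is an algebraically closed field of characteristic 0. All generalized Cartan matrices are symmetrizable. For the standard facts used below see [K], [KP1], [Ma].

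**Kac-Moody algebras.** Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. We denote by $\mathbf g=\mathbf n^-\oplus\mathbf h\oplus\mathbf n^+$ the *derived* Kac-Moody algebra over $K$. It is defined by generators $e_i,f_i,h_i$ and the Chevalley and Serre relations, with $\alpha_j(h_i)=a_{ij}$. It is graded by the root lattice $Q$, whose elements also define linear forms on $\mathbf h$. Write $Q^+$ for the nonzero elements with nonnegative coefficients, $W$ for the Weyl group, $h_\beta$ for the coroot of a real root $\beta$, and $(\ |\ )$ for the invariant form.

If $A$ is indecomposable of indefinite type, then $\mathbf g$ is simple modulo its center. We often use the following fact.

**(SL)** An $sl_2$-module on which $e$ and $f$ are locally nilpotent is a sum of finite dimensional modules. Hence an eigenvector of $h$ killed by $e$ has eigenvalue $\geq0$. A vector killed by $h$ and by one of $e,f$ is invariant.

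In particular the Serre relations follow from the Chevalley relations for ad-locally nilpotent elements.

**The Tits cone.** Let $X$ be the union of the $W$-translates of the dominant chamber in the real dual of $\sum_i\mathbb Z h_i$. It is a convex cone, and
$$\mu\in X\iff \mu(h_\beta)\ge0\ \text{ for almost all positive real roots }\beta. \tag{1}$$

**The groups.** For every real root $\beta$ choose a root vector $e_\beta$ conjugate to some $\pm e_i$ under the automorphisms $\exp e_i\exp(-f_i)\exp e_i$. Take $e_{\alpha_i}=e_i$ and $e_{-\alpha_i}=f_i$.

Let $R$ be a commutative ring. The Steinberg group $St(R)$ has generators $x_\beta(r)$, $r\in R$. For $u\in R^\times$ put
$$n_i(u)=x_{\alpha_i}(u)x_{-\alpha_i}(-u^{-1})x_{\alpha_i}(u),\qquad n_i=n_i(1),\qquad t_i(u)=n_i(u)n_i^{-1}.$$
The relations are:

- **(S1)** $x_\beta$ is additive.
- **(S2)** Chevalley's commutator formula holds for prenilpotent pairs. In particular $x_\beta(r)$ and $x_\gamma(s)$ commute if $(\beta|\gamma)\ge0$ and $\beta+\gamma$ is not a root.
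- **(S3)** $n_ix_\beta(r)n_i^{-1}=x_{s_i\beta}(\pm r)$, with the sign given by the action on $e_\beta$.

Tits' simply connected group $G(R)$ is obtained by adding the following relations [T].

- **(T)** The $t_i(u)$ are multiplicative in $u$ and commute with each other, and $t_i(u)x_{\pm\alpha_j}(r)t_i(u)^{-1}=x_{\pm\alpha_j}(u^{\pm a_{ij}}r)$.

For a field $k$ of characteristic 0, $G(k)$ is the group of Kac and Peterson. We write $U^\pm$ for the subgroups generated by the positive, resp. negative, root elements, and $T$ for the subgroup generated by the $t_i(u)$. The Chevalley automorphism $e_i\mapsto -f_i$, $f_i\mapsto -e_i$ is denoted by $\omega$.

**The target.** Primes refer to a second, arbitrary matrix $A'$, with group $G'$ over $K$. For $J\subseteq I'$ let $\mathbf g'_J$ and $G'_J$ be the subalgebra and subgroup generated by the root spaces, resp. root groups, of $\pm\alpha'_j$, $j\in J$.

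Let $\mathcal V$ be the direct sum of the full Kac-Moody algebra of $A'$, of all integrable highest weight modules $L(\Lambda')$, and of their restricted duals $L^*(\Lambda')$. It is graded by height, and $G'$ and $\mathbf g'$ act faithfully on it. An element of $\mathbf g'$ is called *nilpotent* if it is locally nilpotent on $\mathcal V$. We use the following known results.

- **(P1)** A commutative subalgebra of $\mathbf g'$ which is diagonalizable on $\mathcal V$ is $G'$-conjugate into $\mathbf h'$ [KP1].
- **(P2)** $G'$ acts on the CAT(0) realizations of its two buildings [D]. The point stabilizers are the parabolic subgroups of finite type. Finite subgroups have fixed points, and so do elements of translation length zero [Br].
- **(P3)** The intersection of two parabolic subgroups of finite type and of opposite signs is a connected linear algebraic group, acting rationally on $\mathcal V$. Its Lie algebra lies in $\mathbf g'$. It has a Levi factor conjugate to a standard Levi subgroup of finite type, so its maximal tori are conjugate to $T'$ [KP3], [Ré], [CM2].

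A subgroup, or element, of such an intersection is called *bounded*. A bounded element $g$ has a Jordan decomposition $g=g_sg_u$ in $G'$, which agrees with that of the operator $g$ on $\mathcal V$. Its eigenvalues generate a finitely generated group $\operatorname{Ev}(g)\subseteq K^\times$. If $g=g_u$, then $\log g$ is a nilpotent element of $\mathbf g'$, and $\exp(c\log g)\in G'$ for all $c\in K$.

**Algebraic homomorphisms.** Let $C$ be a finite dimensional commutative $K$-algebra. A homomorphism $\psi$ from $St(C)$ or $G(C)$ to $G'$ is called *algebraic* if
$$\psi(x_\beta(c))=\exp\xi_\beta(c)$$
for $K$-linear maps $\xi_\beta:C\to\mathbf g'$ with nilpotent values.

Suppose we are given linear maps $\xi_\beta$, each with commuting nilpotent values. Then $\exp\xi_{\beta_1}(c_1)\cdots\exp\xi_{\beta_m}(c_m)v$ is polynomial in $(c_1,\dots,c_m)$ for every $v\in\mathcal V$. This gives:

**(Z)** A relation between these exponentials, whose arguments are regular functions of some parameters, holds identically if it holds on a Zariski dense set of parameters.

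**From now on $A$ is indecomposable of indefinite type.**

## 2 The Lie algebra homomorphism of an abstract homomorphism

We treat two cases together.

- **(F)** $R=k$ is a field of characteristic 0, and $\Gamma=G(k)$.
- **(S)** $A$ is simply laced, $R$ is any commutative ring, and $\Gamma=St(R)$.

Let $\varphi:\Gamma\to G'$ be a homomorphism of groups.

**Proposition 2.1** Every element $\varphi(x_\beta(r))$ is bounded and unipotent.

**Proof:** **Case (F).** The element $g=\varphi(x_\beta(r))$ is conjugate to $g^{m^2}$ for all $m\ge1$. Its translation lengths therefore vanish, and $g$ is bounded by (P2). The group $\operatorname{Ev}(g)$ is finitely generated and divisible, hence trivial.

**Case (S).** Normalize the form so that real roots have norm 2. All real roots are $W$-conjugate. For $(\beta|\gamma)=-1$ put
$$a=\varphi(x_\beta(r)),\qquad b=\varphi(x_\gamma(1)),\qquad c=aba^{-1}b^{-1}=\varphi(x_{\beta+\gamma}(\pm r)).$$
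The element $c$ commutes with $a$ and $b$, so $c^{m^2}=a^mb^ma^{-m}b^{-m}$. Its translation lengths vanish. Thus the images of all root elements are bounded. Taking semisimple parts gives
$$ab_sa^{-1}=c_sb_s. \tag{2}$$

On the $\zeta$-eigenspace of $c_s$, the operator $a$ multiplies the eigenvalues of $b_s$ by $\zeta^{-1}$. Since $a$ is locally finite, $\zeta$ is a root of unity. Since $\operatorname{Ev}(c)$ is finitely generated, $c_s$ has finite order.

Let $Z_\beta$ be the finite cyclic group generated by $\varphi(x_\beta(1))_s$. By (S3), conjugation by $\varphi(n_i)$ maps $Z_\beta$ to $Z_{s_i\beta}$.

The diagram has a proper affine subdiagram, with null root $\delta$. Choose adjacent nodes $i$ inside it and $j$ outside it. Put
$$w=s_is_{\delta-\alpha_i},\qquad \beta_m=w^m\alpha_i=\alpha_i+2m\delta\quad(m\in\mathbb Z).$$
The groups $Z_{\beta_m}$ commute with each other and have the same order. By (P2) and (P3), all finite subgroups of $G'$ embed in one fixed group $GL_l(K)$. So finite abelian subgroups of a given exponent have bounded order, and the $Z_{\beta_m}$ generate a finite group. Two of them coincide. Conjugating by a lift of $w$, we find that the sequence $Z_{\beta_m}$ is periodic.

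Since $(\alpha_j|\delta)<0$, there is an $m$ with $Z_{\beta_m}=Z_{\alpha_i}$ and $(\alpha_j|\beta_m)\geq0$. Hence $\varphi(x_{\alpha_j}(r))$ centralizes $Z_{\alpha_i}$. Equation (2) now shows that $\varphi(x_{\alpha_i+\alpha_j}(r))$ is unipotent for all $r$. By (S3) the same holds for every real root. $\square$

**Remark:** The periodicity argument is modelled on the treatment of finite quotients in [CR].

Put $\xi_\beta(r)=\log\varphi(x_\beta(r))$. This is additive in $r$. It extends to a $K$-linear map
$$\xi_\beta:R_K=R\otimes_{\mathbb Z}K\to\mathbf g'$$
with commuting nilpotent values.

**Proposition 2.2**

a) There is a homomorphism $\Phi:\mathbf g\to\mathbf g'$ with $\Phi(e_\beta)=\xi_\beta(1)$ for all real roots. It satisfies
$$[\Phi(h),\xi_\beta(r)]=\beta(h)\,\xi_\beta(r)\qquad(h\in\mathbf h,\ r\in R). \tag{3}$$

b) The kernel of $\xi_\beta$ is an ideal of $R_K$, and depends only on the $W$-orbit of $\beta$.

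**Proof:** Put $E_i=\xi_{\alpha_i}(1)$, $F_i=\xi_{-\alpha_i}(1)$ and $H_i=[E_i,F_i]$. By (S2) we have $[E_i,F_j]=0$ for $i\ne j$. For a) it suffices to show
$$[H_i,\xi_{\pm\alpha_j}(r)]=\pm a_{ij}\,\xi_{\pm\alpha_j}(r). \tag{4}$$
Indeed the Chevalley relations then hold, so $\Phi$ exists. The remaining statements of a) follow from (S3), because $\varphi(n_i)=\exp E_i\exp(-F_i)\exp E_i$. Relation (S3) also reduces b) to the simple roots.

**Case (F).** The elements $\exp(c\,\xi_\beta(1))$ satisfy the relations of $G(K)$ for rational parameters. By (Z) they satisfy them for all parameters. The resulting representation of the $i$-th $SL_2(K)$ on $\mathcal V$ is locally finite, since every matrix is a product of four elementary matrices. It is regular on the big cell, hence rational. Therefore $\varphi(t_i(2))=2^{H_i}$, and (T) gives (4).

By (T), the kernel of $\xi_{\alpha_i}$ is stable under multiplication by the squares of $k$. These generate $k$ additively, so the kernel is an ideal.

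**Case (S).** If $(\beta|\gamma)\ge0$, then $\xi_\beta(r)$ and $\xi_\gamma(s)$ commute. Suppose $(\beta|\gamma)=-1$, and let $a,b$ be the images of $x_\beta(r),x_\gamma(s)$, with commutator $c$. Take logarithms in $a^mba^{-m}=c^mb$ and compare the terms linear in $m$. This gives
$$[\xi_\beta(r),\xi_\gamma(s)]=\pm\xi_{\beta+\gamma}(rs), \tag{5}$$
with the sign of $[e_\beta,e_\gamma]=\pm e_{\beta+\gamma}$.

For $(\beta|\alpha_i)\in\{0,\pm1\}$, these relations and the Jacobi identity compute $[H_i,\xi_\beta(r)]$ exactly as in $\mathbf g$. The result is $\beta(h_i)\xi_\beta(r)$. By (5), each $\xi_{\pm\alpha_i}(r)$ is a bracket of two such elements. This proves (4).

For $j$ adjacent to $i$, equation (5) gives $(\ker\xi_{\alpha_i})R_K\subseteq\ker\xi_{\alpha_i+\alpha_j}=\ker\xi_{\alpha_i}$. $\square$

## 3 The splitting of an integrable homomorphism

In this section $\Phi:\mathbf g\to\mathbf g'$ is any *integrable* homomorphism. This means that $E_i=\Phi(e_i)$ and $F_i=\Phi(f_i)$ are nilpotent. By (SL), $\mathcal V$ is then an integrable $\mathbf g$-module. Put $H_i=\Phi(h_i)$.

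### 3.1 The degree

Since $A$ is of indefinite type, there is an element
$$d=\sum_i c_ih_i,\qquad c_i\in\mathbb Z_{>0},\qquad \alpha_j(d)<0\ \text{ for all }j$$
[K, Theorem 4.3]. A vector of weight $\mu$ in a $\mathbf g$-module is said to have *degree* $-\mu(d)$. For $N\ge1$, let $\mathbf g_{\ge N}$ be the span of the elements of $\mathbf g$ of degree at least $N$. It has finite codimension in $\mathbf n^+$.

**Proposition 3.1**

a) We have $\mu(d)>0$ for all $\mu\in X\setminus\{0\}$.

b) No element of $Q^+$, and no real root, defines a linear form in $X$.

c) Every $W$-orbit of real roots contains roots of arbitrarily large degree.

**Proof:** Since $-d$ is dominant, $wd-d$ is a nonnegative combination of the $h_i$ for all $w\in W$. So for dominant $\Lambda\neq0$ we get $\Lambda(wd)\ge\Lambda(d)>0$. This is a).

Elements of $Q^+$ are negative on $d$, and every real root is conjugate to a positive one. This gives b).

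By b), a positive real root is not dominant. Some simple reflection therefore raises its degree, which gives c). $\square$

### 3.2 Positive and negative homomorphisms

**Definition 3.2** $\Phi$ is *positive* if all weights of $\mathbf h$ on all modules $L(\Lambda')$ lie in $X$. It is *negative* if they lie in $-X$.

Both properties are invariant under conjugation by $G'$. The zero map has both.

**Theorem 3.3** We have $\Phi=\Phi_++\Phi_-$, where $\Phi_+$ is a positive and $\Phi_-$ a negative integrable homomorphism, and the two images commute.

**Proof:** By (P1) we may assume $\Phi(\mathbf h)\subseteq\mathbf h'$. Then every root space of $\mathbf g'$ has a weight and a degree.

**Step 1: The splitting in large degree.** Let $l$ bound the absolute values of the heights occurring in the $E_i$ and $F_i$. Choose $N\geq1$ larger than the degrees of the finitely many roots of $\mathbf g'$ with heights in $[-l,l]$.

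Let $\mathbf p^\pm$ be the sum of the root spaces in $\mathbf n'^\pm$ of degree at least $N$. These are subalgebras, and
$$[E_i,\mathbf p^\pm]\subseteq\mathbf p^\pm,\qquad [F_i,\mathbf p^\pm]\subseteq\mathbf n'^\pm. \tag{6}$$
In particular $\Phi(\mathbf n^+)$ normalizes both. For $x\in\mathbf g_{\ge N}$ write
$$\Phi(x)=\theta^+x+\theta^-x,\qquad \theta^\pm x\in\mathbf p^\pm.$$
For $x,y\in\mathbf g_{\ge N}$ we have
$$[\theta^+x,\theta^-y]=[\Phi(x),\theta^-y]-[\theta^-x,\theta^-y]\in\mathbf p^-,$$
$$[\theta^+x,\theta^-y]=[\theta^+x,\Phi(y)]-[\theta^+x,\theta^+y]\in\mathbf p^+.$$
Therefore
$$[\theta^+x,\theta^-y]=0. \tag{7}$$
If $g$ is one of $e_i,f_i,h_i$, and both $x$ and $[g,x]$ lie in $\mathbf g_{\ge N}$, then (6) gives
$$[\Phi(g),\theta^\pm x]=\theta^\pm[g,x]. \tag{8}$$

**Step 2: Two subalgebras.** Put
$$\mathbf c^\pm=\{z\in\mathbf g'\mid [z,\theta^\mp(\mathbf g_{\ge M})]=0\ \text{ for some }M\geq N\},\qquad \mathbf r=\mathbf c^+\cap\mathbf c^-.$$
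These are subalgebras, and by (8) they are $\mathbf g$-submodules. By (7), $\theta^\pm x\in\mathbf c^\pm$.

Thus $\Phi^{-1}(\mathbf c^++\mathbf c^-)$ is an ideal containing $\mathbf g_{\ge N}$. By Proposition 3.1 c) it contains all $e_i$ and $f_i$. So
$$\Phi(\mathbf g)\subseteq\mathbf c^++\mathbf c^-.$$

Each element of $\mathbf r$ is killed by $\Phi(e_\beta)$ for almost all positive real $\beta$. By (SL) and (1), the weights of $\mathbf r$ lie in $X$. Proposition 3.1 b) gives
$$\mathbf r_\mu=0\quad\text{if }\mu\in Q^+\text{ or }\mu\text{ is a real root}. \tag{9}$$

**Step 3: The splitting of the real root vectors.** By (9), for every real root there is a unique decomposition
$$\Phi(e_\beta)=E_\beta^++E_\beta^-,\qquad E^\pm_\beta\in\mathbf c^\pm\ \text{ of weight }\beta.$$
By uniqueness it is compatible with conjugation by the operators $\exp E_i\exp(-F_i)\exp E_i$. In degree at least $N$ we have $E_\beta^\pm=\theta^\pm e_\beta$.

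We show that $E_\beta^\pm$ are nilpotent. By Proposition 3.1 c) we may assume that $\beta$ has degree at least $N$. Then $a=E^+_\beta$ raises heights, $b=E^-_\beta$ lowers heights, and they commute. Let $v\in\mathcal V$, and choose $m$ with $(a+b)^mv=0$. For $n\ge m$,
$$b^nv=\sum_{j<m}\binom nj(-a)^{n-j}(a+b)^jv.$$
As $n\to\infty$, all heights on the left tend to $-\infty$, and all heights on the right tend to $+\infty$. So $b^nv=0$ for large $n$. Hence $b$ is nilpotent, and so is $a=(a+b)-b$.

**Step 4: The relations.** Write $E_i^\pm$ and $F_i^\pm$ for the parts of $E_i$ and $F_i$, and put $H_i^\pm=[E_i^\pm,F_i]$. Then $H_i=H_i^++H_i^-$.

Let $\mathbf m^\pm$ be the set of elements of $\mathbf c^\pm$ which normalize $\mathbf c^\mp$. It contains $E_i^\pm,F_i^\pm,H_i^\pm$, since each of these lies in $\Phi(\mathbf g)+\mathbf c^\mp$. By definition,
$$[\mathbf m^+,\mathbf m^-]\subseteq\mathbf r,\qquad[\mathbf m^\pm,\mathbf r]\subseteq\mathbf r.$$
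So (9) gives
$$[E_i^+,E_j^-]=0,\qquad[H_i^\pm,E_j^\mp]=0,\qquad[H_i^\pm,F_j^\mp]=0. \tag{10}$$
It follows that $[H_i^\pm,E_j^\pm]=a_{ij}E_j^\pm$ and $[H_i^\pm,F_j^\pm]=-a_{ij}F_j^\pm$.

The element $z=[E_i^+,F_i^-]$ lies in $\mathbf r$ and has weight 0. By (9) it commutes with $E_i^+$ and $F_i$, hence with $H_i^+$. On the other hand, the relations just obtained give $[H_i^+,z]=2z$. So $z=0$. In the same way $[E_i^-,F_i^+]=0$.

Thus $E_i^\pm,H_i^\pm,F_i^\pm$ span a homomorphic image $\mathbf s_i^\pm$ of $sl_2$. By Step 3 we may apply (SL) to it. By (10), $E_j^-$ centralizes $\mathbf s_i^+$, and $E_i^+$ centralizes $\mathbf s_j^-$. So $F_j^-$ is killed by $E_i^+$ and $H_i^+$, and it also centralizes $\mathbf s_i^+$. We have shown
$$[\mathbf s_i^+,\mathbf s_j^-]=0\quad\text{for all }i,j.$$

For $i\ne j$ we get $[E_i^+,F_j^+]+[E_i^-,F_j^-]=0$. The two summands have the different $H_i^+$-eigenvalues $2-a_{ij}$ and $0$, so both vanish. Each of the two families therefore satisfies the Chevalley relations. They define integrable homomorphisms $\Phi_\pm$ with commuting images and sum $\Phi$.

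**Step 5: The signs.** By the uniqueness in Step 3, $\Phi_\pm(e_\beta)=\theta^\pm e_\beta$ in large degree. The heights occurring in $\theta^+e_\beta$ tend to $+\infty$ with the degree of $\beta$. So every vector of $L(\Lambda')$ is killed by $\Phi_+(e_\beta)$ for almost all positive $\beta$. By (SL) and (1), $\Phi_+$ is positive.

The same argument shows that the $\Phi_-$-weights of $L^*(\Lambda')$ lie in $X$. So $\Phi_-$ is negative. $\square$

### 3.3 A normal form

Put $D_+=\Phi_+(d)$ and $D_-=-\Phi_-(d)$.

**Theorem 3.4** After conjugation by an element of $G'$, we have $\Phi_\pm(\mathbf h)\subseteq\mathbf h'$, and there are disjoint, mutually orthogonal sets $J_+,J_-\subseteq I'$ with the following properties.

a) $\Phi_\pm(\mathbf g)\subseteq\mathbf g'_{J_\pm}$.

b) $\alpha'_j(D_\pm)\le0$ for all $j$. The sets $J^0_\pm=\{j\in J_\pm\mid\alpha'_j(D_\pm)=0\}$ are of finite type. In particular $D_\pm$ has finite dimensional eigenspaces on $\mathbf g'_{J_\pm}$.

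c) If a positive root $\gamma$ of $\mathbf g'$ is not supported in $J_+\cup J_-$, then $\gamma\circ\Phi_+\in-X$ and $\gamma\circ\Phi_-\in X$.

**Proof:** By (P1) we may assume $\Phi_\pm(\mathbf h)\subseteq\mathbf h'$. For $w\in W'$, the coefficient of $h'_j$ in $wD_\pm$ is $(w^{-1}\Lambda'_j)(D_\pm)$, where $\Lambda_j'$ is the fundamental weight. By Definition 3.2 and Proposition 3.1 a), it is a nonnegative integer.

Conjugate so that the sum of the coefficients of $D_+$ is minimal. Then $\alpha'_j(D_+)\le0$ for all $j$.

The algebra $\Phi_+(\mathbf g)$ is perfect and commutes with $D_-$, so $(D_+|D_-)=0$. Since $(D_+|h'_j)$ is a positive multiple of $\alpha'_j(D_+)$, it follows that $\alpha'_j(D_+)=0$ for all $j$ in the support of $D_-$. The corresponding reflections fix $D_+$. Using them, we can also achieve $\alpha'_j(D_-)\le0$ for all $j$.

Let $J_\pm$ be the support of $D_\pm$. The same orthogonality gives
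$$\alpha'_j(D_\pm)=0\quad\text{for }j\in J_\mp. \tag{11}$$
We give the remaining arguments for $\Phi_+$. They also apply to the positive homomorphism $\Phi_-\circ\omega$.

**To a) and c):** Put $\Lambda'=\sum_{j\notin J_+}\Lambda'_j$. Then $\Lambda'\circ\Phi_+$ lies in $X$ and vanishes on $d$, so it is zero.

Let $\gamma$ be a positive root not supported in $J_+$. Then $(\Lambda'|\gamma)>0$. If $x\in\mathbf g'_\gamma$ and $y\in\mathbf g'_{-\gamma}$ satisfy $(x|y)=1$, then $xy$ acts on the highest weight vector of $L(\Lambda')$ by this number. So $\Lambda'-\gamma$ is a weight, and $-\gamma\circ\Phi_+\in X$. This proves c).

By Proposition 3.1 b), neither $\gamma$ nor $-\gamma$ can occur in $\Phi_+(e_i)$ or $\Phi_+(f_i)$. This proves a).

**Disjointness and orthogonality:** No component of $J_+$ lies in $J_+^0$. Otherwise the corresponding component of $\Phi_+$ would map $d$ to a central element. It would then kill all $e_i$ and $f_i$, although this component belongs to the support of $D_+$.

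By (11), a node of $J_-\setminus J_+$ is orthogonal to $J_+$, and a node of $J_+\setminus J_-$ is orthogonal to $J_-$. So $J_+\cap J_-$ is a union of components of $J_+$. By (11) it lies in $J_+^0$. Hence it is empty, and $J_+$ and $J_-$ are orthogonal.

**To b):** Let $J_1$ be a component of $J^0_+$, and let $D_1$ be the part of $D_+$ supported on $J_1$. For $j\in J_1$ we have
$$\alpha'_j(D_1)=-\alpha'_j(D_+-D_1)\ge0.$$
One of these inequalities is strict, because $J_1$ is not a component of $J_+$. By [K, Theorem 4.3], $J_1$ is of finite type.

So the zero eigenspace of $D_+$ on $\mathbf g'_{J_+}$ is a finite dimensional reductive algebra. The sums of the positive and of the negative eigenspaces are each generated by finitely many finite dimensional modules over it. This gives the last assertion. $\square$

## 4 The description of the abstract homomorphisms

We return to $\varphi:\Gamma\to G'$ in case (F) or (S). Conjugate $\varphi$ so that its Lie algebra homomorphism has the form of Theorem 3.4, and put $J=J_+\cup J_-$.

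So far we have located only the elements $\xi_\alpha(1)$. The next proposition locates all $\xi_\alpha(r)$.

**Proposition 4.1** For every real root $\alpha$, the space $\xi_\alpha(R_K)$ is finite dimensional. If $\pm\alpha>0$, it lies in $\mathbf n'^\pm_{J_+}\oplus\mathbf n'^\mp_{J_-}$.

**Proof:** Write
$$\mathbf g'=\mathbf u^-\oplus(\mathbf h'+\mathbf g'_J)\oplus\mathbf u^+,$$
where $\mathbf u^\pm$ is the sum of the root spaces in $\mathbf n'^\pm$ not supported in $J$. The summands are $\mathbf g'_J$-modules. We show that $y=\xi_\alpha(r)$ has no component in $\mathbf u^\pm$.

By Proposition 3.1 c), the numbers $\alpha(wd)$ are unbounded. So there is a real root $\gamma$ with $\alpha(h_\gamma)\gamma(h_\alpha)>4$. On the plane spanned by $\alpha$ and $\gamma$, the element $s_\alpha s_\gamma$ has eigenvalues $\tau^{\pm1}$ with $\tau>1$. Put $\beta_m=(s_\alpha s_\gamma)^m\alpha$. Then
$$(\alpha|\beta_m)=\tfrac12(\alpha|\alpha)(\tau^m+\tau^{-m}),\qquad s_\alpha\beta_m=-\beta_{-m}.$$

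Let $|m|$ be large. The norms of roots are bounded above, so $\alpha+\beta_m$ is not a root. By (S2), $\Phi(e_{\beta_m})$ commutes with $y$. The reflection $s_\alpha$ changes the sign of only finitely many roots, so $\beta_m$ and $\beta_{-m}$ have opposite signs. Moreover any two of the coroots $h_{\beta_m}$ span the plane of $h_\alpha$ and $h_\gamma$.

Let $y'$ be the component of $y$ in $\mathbf u^-$. By Theorem 3.4 b), one of the two elements $\Phi_\pm(e_{\beta_m})$ involves only roots of large positive height. This element kills $y'$, because it normalizes $\mathbf u^-$. Since the sum of the two elements kills $y'$, both do.

Suppose $y'\ne0$. Take a nonzero component of $y'$ which has weight $\mu_+$ for $\Phi_+$ and weight $\mu_-$ for $\Phi_-$. It is also killed by both elements. By (SL),
$$\mu_\pm(h_{\beta_m})\ge0\quad\text{for all large }|m|.$$
By Theorem 3.4 c) we have $\mu_+\in X$ and $\mu_-\in-X$. By (1), $\mu_+$ vanishes on the coroots of almost all negative $\beta_m$, and $\mu_-$ vanishes on those of almost all positive $\beta_m$. Hence $\mu_+(h_\alpha)=\mu_-(h_\alpha)=0$. This contradicts $\mu_++\mu_-=\alpha$, which holds by (3).

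The argument for $\mathbf u^+$ is the same, with the signs exchanged.

Since $y$ has nonzero weight, it lies in $\mathbf g'_J=\mathbf g'_{J_+}\oplus\mathbf g'_{J_-}$. By (3), its component in $\mathbf g'_{J_\pm}$ is an eigenvector of $D_\pm$ with eigenvalue $\pm\alpha(d)$. Both assertions now follow from Theorem 3.4 b). $\square$

We can now prove the main theorem.

**Theorem 4.2** Let $A$ be indecomposable of indefinite type, and let $A'$ be arbitrary. In case (F) or (S), let $\varphi:\Gamma\to G'$ be any homomorphism of groups.

a) There are a finite dimensional commutative $K$-algebra $C$, a ring homomorphism $\sigma:R\to C$ with Zariski dense image, and an algebraic homomorphism $\psi$, such that
$$\varphi(x_\beta(r))=\psi(x_\beta(\sigma(r)))\quad\text{for all }\beta,\ r.$$
Here $\psi$ is defined on $G(C)$ in case (F), and on $St(C)$ in case (S).

b) After conjugation by an element of $G'$, there are disjoint, mutually orthogonal sets $J_\pm\subseteq I'$ and homomorphisms $\varphi_\pm:\Gamma\to G'_{J_\pm}$, such that
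$$\varphi(g)=\varphi_+(g)\varphi_-(g),\qquad\varphi_+(U^\pm)\subseteq U'^\pm,\qquad\varphi_-(U^\pm)\subseteq U'^\mp.$$

**Remarks:**

1) We allow $C=0$, which gives the trivial homomorphism. This is the only possibility if $R\otimes\mathbb Q=0$.

2) For $R=\mathbb Z$, a nontrivial $\varphi$ has $C=K$. Since $\mathcal V$ is an integrable $\mathbf g$-module, $\varphi$ then extends to an algebraic homomorphism of $G(K)$.

3) Part a) is false if $A$ is of finite type, by the unbounded embeddings of [H].

**Proof:** **To a):** Put $C=R_K/\bigcap_{i\in I}\ker\xi_{\alpha_i}$. By Propositions 2.2 b) and 4.1 this is a finite dimensional algebra, and every $\xi_\beta$ factors through it. Let $\sigma:R\to C$ be the natural map. Its image is an additive subgroup which spans $C$, so it is Zariski dense. In case (F), $\sigma(k^\times)$ is dense in $C^\times$.

The operator $\exp\xi_\beta(c)$ lies in $G'$, being a product of elements $\exp(a\,\xi_\beta(r))$ with $a\in K$ and $r\in R$. These operators satisfy the defining relations for parameters coming from $R$. By (Z) they satisfy them for all parameters in $C$. This defines $\psi$.

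**To b):** Let $v_j$ be the highest weight vector of $L(\Lambda'_j)$, and let $v_j^*$ be the lowest weight vector of $L^*(\Lambda'_j)$. By Proposition 4.1, $u=\varphi(x_\beta(r))$ fixes $v_j$ and $v_j^*$ for all $j\notin J$. So $u$ lies in the standard Levi subgroup of $J$, and in fact in
$$G'_J=G'_{J_+}\times G'_{J_-}.$$
Let $\varphi_\pm$ be the two components of $\varphi$. Their Lie algebra homomorphisms are $\Phi_\pm$, as one sees on the modules $L(\Lambda'_j)$.

If $\beta>0$, then $u$ fixes $v_j$ for $j\in J_+$, and fixes $v_j^*$ for $j\in J_-$. Its first component therefore fixes all $v_j$, so it lies in $U'^+$. Its second component fixes all $v_j^*$, so it lies in $U'^-$. The case $\beta<0$ is symmetric. $\square$

**Corollary 4.3** Let $A=A'=E_{10}$, and let $R$ be any commutative ring. Every nontrivial homomorphism $St(R)\to G(K)$ is induced by a ring homomorphism $R\to K$, followed by an automorphism of $G(K)$.

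**Proof:** We have $C\ne0$, so $\Phi\ne0$. Since $\mathbf g$ is simple, $\Phi$ maps $\mathbf h$ onto $\mathbf h'$. Hence $\xi_{\alpha_i}(C)$ lies in a single root space $\mathbf g'_{\gamma_i}$.

The map $\Phi$ multiplies the invariant form by a rational number. This number is positive, because the signature on $\mathbf h$ is $(9,1)$. So the roots $\gamma_i$ are real. All $\xi_\beta$ have the same kernel, and therefore $C=K$.

The $\gamma_i$ have Gram matrix $A$. As $A$ is unimodular, $\alpha_i\mapsto\gamma_i$ is an automorphism of the root lattice. It lies in $\pm W$ by [K, Corollary 5.10]. So $\Phi$ is an automorphism which permutes the real root spaces, and it induces an automorphism of $G(K)$. $\square$

## 5 The monoids and the Zariski topology

In this section we are in case (F).

### 5.1 The extension to the monoids

For a face $Y$ of $X$, let $e(Y)$ be the projection of $\bigoplus_\Lambda L(\Lambda)$ onto the weight spaces with weights in $Y$. Let $\hat G(k)$ be the monoid generated by $G(k)$ and these projections. It is denoted by $\hat G_I$ in [M]. The monoid $\hat G'$ is defined in the same way.

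A set $\Theta\subseteq I$ is *special* if it has no component of finite type. Let $\Theta^\perp$ be the set of nodes orthogonal to $\Theta$. Then
$$Y_\Theta=\{\mu\in X\mid\mu(h_i)=0\text{ for }i\in\Theta\}$$
is a face of $X$. There is an element $c\in\sum_{i\in\Theta}\mathbb Z_{>0}h_i$ with $\alpha_j(c)\le0$ for all $j$, such that $X\subseteq\{c\ge0\}$ and $Y_\Theta=X\cap\ker c$ [M, Section 2.1].

By [M, Section 2.7], the following relations, together with those of $G(k)$, define $\hat G(k)$.

- **(M1)** $e(X)=1$, $e(Y_1)e(Y_2)=e(Y_1\cap Y_2)$, and $n_ie(Y)n_i^{-1}=e(s_iY)$. The group $T$ commutes with every $e(Y)$.
- **(M2)** $x_\beta(r)$ commutes with $e(Y_\Theta)$ if $\beta$ is supported in $\Theta^\perp$.
- **(M3)** $x_\beta(r)e(Y_\Theta)=e(Y_\Theta)=e(Y_\Theta)x_{-\beta}(r)$ if $\beta$ is supported in $\Theta$, or if $\beta$ is positive and not supported in $\Theta^\perp$.

The presentation in [M] is for the semidirect product of this monoid with a torus, see [M, Section 2.9]. That torus preserves the relations above, so it can be omitted.

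**Theorem 5.1** In Theorem 4.2 b), the homomorphisms $\varphi_+$ and $\varphi_-\circ\omega$ extend to homomorphisms of monoids $\hat G(k)\to\hat G'$.

If $k=K$ and $\varphi$ is algebraic, then both pull back strongly regular functions to strongly regular functions.

**Proof:** Both have positive Lie algebra homomorphisms. So we may assume that $\Phi$ is positive and $\Phi(\mathbf h)\subseteq\mathbf h'$.

The cone $X'$ is generated by the weights $w\Lambda'_j$. Hence the linear map $\lambda\mapsto\lambda\circ\Phi$ sends $X'$ into $X$. For a face $Y$ of $X$, the set
$$Y'=\{\lambda\in X'\mid\lambda\circ\Phi\in Y\}$$
is a face of $X'$. The idempotent $e(Y')$ is the projection onto the $\mathbf h$-weight spaces with weights in $Y$. We check that $e(Y)\mapsto e(Y')$ respects the relations.

The group $\varphi(T)$ commutes with $\varphi(t_i(2))=2^{H_i}$, so it preserves the $\mathbf h$-weight spaces. The element $\varphi(n_i)$ permutes them by $s_i$. This gives (M1).

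By (3), $\xi_\beta(r)$ shifts weights by $\beta$. In (M2) we have $\beta(c)=0$, which gives that relation.

For (M3) it suffices to show that $\mu+\beta\notin X$ for all $\mu\in Y_\Theta$.

- Let $\beta$ be supported in $\Theta$, and suppose $\mu+\beta\in X$. Then also $\mu-\beta=s_\beta(\mu+\beta)\in X$. The sum of these two elements lies in the face $Y_\Theta$, so both do. This is impossible, since $(\mu+\beta)(h_\beta)=2$.
- Otherwise $\beta$ is positive, and is supported neither in $\Theta$ nor in $\Theta^\perp$. Its support is connected, so it contains a node $j\notin\Theta\cup\Theta^\perp$. Then $\alpha_j(c)<0$, and hence $(\mu+\beta)(c)<0$.

Finally let $k=K$ and let $\varphi$ be algebraic. The eigenvalues of $\Phi(d)$ on $L(\Lambda')$ are nonnegative, so every vector is killed by all long products of the $E_i$. By [K, Theorem 10.7], $L(\Lambda')$ is a direct sum of $\mathbf g$-modules $L(\Lambda)$.

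An element of $L^*(\Lambda')$ vanishes on almost all eigenspaces of $\Phi(d)$. On each summand it therefore restricts to an element of $L^*(\Lambda)$. So matrix coefficients pull back to finite sums of matrix coefficients. $\square$

### 5.2 Homomorphisms with dense image

A subset of $G'$ is *Zariski dense* if no nonzero strongly regular function vanishes on it.

**Theorem 5.2** Let $A'$ be indecomposable, and let $\varphi:G(k)\to G'$ have Zariski dense image. Then $A'=A$ up to the numbering of the nodes. The homomorphism $\varphi$ is induced by a field embedding $k\to K$, followed by an algebraic isomorphism $G(K)\to G'$.

**Proof:** Apply Theorem 4.2. If $j\notin J$, the image of $\varphi$ fixes $v_j$, which contradicts density. So one of $J_\pm$ is $I'$. Composing with $\omega$ if necessary, we assume $J_+=I'$. Put $D=D_+$.

Let $\mathbf l$ be the Lie algebra generated by all $\xi_\beta(C)$. Let $\mathbf l^\pm\subseteq\mathbf n'^\pm$ be generated by those with $\pm\beta>0$.

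**Step 1: We have $\mathbf l^\pm=\mathbf n'^\pm$.** Let $V=L(\sum_j\Lambda'_j)$. By Theorem 3.4 b), $D$ has finite dimensional eigenspaces on $V$. Every $\mathbf l$-submodule is graded by $D$, so a proper one is annihilated by a nonzero element of the restricted dual. By density, $V$ is an irreducible $\mathbf l$-module. The same then holds for its restricted dual.

Let $V_0$ be the eigenspace of $D$ with the smallest eigenvalue. It is fixed pointwise by $\varphi(U^+)$, and it contains a common eigenvector $v$ of $\varphi(T)$. Products of the $\varphi(n_i)$ map $v$ into $U(\Phi(\mathbf g))v=U(\Phi(\mathbf n^-))v$. The Birkhoff decomposition of $G(k)$ therefore gives
$$V=U(\mathbf l^-)v.$$

Since $\mathbf l^-$ raises the eigenvalues of $D$, we get $V_0=Kv$. So $v$ is the highest weight vector, and $J_+^0=\emptyset$. In particular $A'$ is of indefinite type.

Comparing the components of depth one in $V$ shows $\mathbf l^-+[\mathbf n'^-,\mathbf n'^-]=\mathbf n'^-$. Induction on the eigenvalue of $D$ gives $\mathbf l^-=\mathbf n'^-$. The restricted dual gives $\mathbf l^+=\mathbf n'^+$. Hence $\mathbf l=\mathbf g'$.

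**Step 2: $C$ is reduced.** The group $\varphi(T)$ preserves the highest weight line of $V$ and the lowest weight line of its dual. So it lies in $T'$, and it is diagonalizable on $\mathbf g'$.

By (T), multiplication by $\sigma(u^2)$ is diagonalizable on $C/\ker\xi_{\alpha_i}$ for every $u\in k^\times$. These elements span $C$. So each of these quotients is reduced. The kernels intersect in zero, hence $C=K^m$.

**Step 3: We have $m=1$.** Let $\varepsilon_1,\dots,\varepsilon_m$ be the primitive idempotents of $C$. In $SL_2(k)$, for $u=1+ab\neq0$, we have
$$x_{\alpha_i}(a)\,x_{-\alpha_i}(b)=x_{-\alpha_i}(b/u)\,t_i(u)\,x_{\alpha_i}(a/u).$$
By (Z), this holds under $\psi$ for all $a,b\in C$ with $1+ab\in C^\times$. Taking $ab=0$, we see that $\xi_{\alpha_i}(\varepsilon_p)$ commutes with $\xi_{-\alpha_i}(\varepsilon_q)$ for $p\ne q$.

So $(E_i,H_i,F_i)$ is a sum of commuting $sl_2$-triples $(E_i^p,H_i^p,F_i^p)$, some possibly zero. Moreover
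$$\psi(t_i(u\varepsilon_p+1-\varepsilon_p))=u^{H_i^p}\qquad(u\in K^\times).$$
Let $p\ne q$. By (T), $H_i^p$ commutes with $E_j^q$ and $F_j^q$. Also $[E_i^p,F_j^q]=0=[F_i^p,E_j^q]$ for all $i,j$. By (SL), the algebras $\mathbf l_p$ generated by the $E_i^p,F_i^p$ commute with each other.

By (S3) they generate $\mathbf l=\mathbf g'$, so they are ideals. None is central, since each contains a nonzero vector of nonzero weight. As $\mathbf g'$ is simple modulo its center, $m=1$.

**Step 4: Conclusion.** Now $\sigma$ is a field embedding, and $\Phi$ is surjective with central kernel. It maps $\mathbf n^\pm$ isomorphically onto $\mathbf n'^\pm$, and $\mathbf h$ onto $\mathbf h'$. So the $E_i$ are weight vectors of $\mathbf h'$, and they form a basis of $\mathbf n'^+$ modulo commutators.

No root $\gamma\ne\alpha'_j$ agrees with $\alpha'_j$ on $\mathbf h'$. Indeed, the values on $D$ would show that $\gamma$ is positive and $s_j\gamma$ is negative.

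After renumbering we therefore have $E_i=a_ie'_i$ and $F_i=a_i^{-1}f'_i$, with $a_i\in K^\times$. Hence $A'=A$, and $\psi$ is an isomorphism. $\square$

## 6 An example where $C$ is not reduced

Let $A$ be of rank two with $a_{12}=a_{21}=-6$. Number the affine diagram $C_4^{(1)}$ as a chain $q,1,2,3,p$, with long roots at $p$ and $q$. Let $A'$ be obtained from its Cartan matrix by setting $a'_{pq}=a'_{qp}=-1$. This matrix is symmetrizable.

**Proposition 6.1** Let $k=K=\mathbb C$. There is a homomorphism $G(k)\to G'$ for which the algebra $C$ of Theorem 4.2 a) cannot be chosen reduced.

**Proof:** The sets $\{1,2,3,p\}$ and $\{q,1,2,3\}$ give two subgroups $Sp_8$ of $G'$ with a common $SL_4$. Choose coordinates so that $g\in SL_4$ is $\operatorname{diag}(g,g^{-T})$ in the first and $\operatorname{diag}(g^{-T},g)$ in the second. In both, the upper right block is to consist of positive root spaces.

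Choose $\tau$ with $\tau+\tau^{-1}=6$, and a symmetric $2\times2$ matrix $\nu\ne0$ with $\nu^2=0$. Put
$$\nu_1=\begin{pmatrix}0&\nu\\ \nu&0\end{pmatrix},\qquad \nu_2=-\begin{pmatrix}0&\tau\nu\\ \tau^{-1}\nu&0\end{pmatrix},\qquad z_1=1,\qquad z_2=\operatorname{diag}(1,1,\tau^2,\tau^2).$$
All products $\nu_i\nu_j$ vanish, and $z_2\nu_2=-\tau\nu_1$. The matrices $\nu_2+3\nu_1$ and $z_2(\nu_1+3\nu_2)$ are skew.

Let $C=K[\epsilon]/(\epsilon^2)$. Define algebra homomorphisms $\rho_i:C\to M_4(K)$ by $\rho_1(\epsilon)=\nu_1$ and $\rho_2(\epsilon)=-\nu_2^T$. The matrices $\rho_i(b)z_i$ are symmetric. So
$$\psi_i\begin{pmatrix}a&b\\ c&e\end{pmatrix}=\begin{pmatrix}\rho_i(a)&\rho_i(b)z_i\\ z_i^{-1}\rho_i(c)&\rho_i(e)^T\end{pmatrix}$$
is a homomorphism from $SL_2(C)$ to the $i$-th group $Sp_8$. We show that $\psi_1$ and $\psi_2$ define a homomorphism $\psi$ of $G(C)$.

**To (T):** For $u\in K^\times$, the image of $t_1(u)$ is $u^{H_1}$, where
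$$H_1=h'_1+2h'_2+3h'_3+4h'_p.$$
The roots $\alpha'_1,\alpha'_2,\alpha'_3,\alpha'_p,\alpha'_q$ take the values $0,0,0,2,-6$ on $H_1$. The situation for $t_2(u)$ is symmetric.

The image of $t_i(1+a\epsilon)$ is $1+a\nu_i\in SL_4$. By the skewness relations, $1+a(\nu_2+3\nu_1)$ centralizes the image of $\psi_1$, and $1+a(\nu_1+3\nu_2)$ centralizes the image of $\psi_2$. So for $i\ne j$, the element $t_j(1+a\epsilon)$ acts on the image of $\psi_i$ as $t_i(1+a\epsilon)^{-3}$ does. All these torus elements commute. This gives (T).

**To (S3):** Every real root is $w\alpha_i$ for a unique pair $(w,i)$. Two lifts of $w$ differ by a product of elements $t_j(-1)$, which act with the correct signs by (T). So (S3) consistently defines the images of all $x_\beta(c)$. These satisfy (S1).

**To (S2):** For $H_1,H_2$, a root $\gamma$ of $\mathbf g'$ has weight $\gamma_p\alpha_1+\gamma_q\alpha_2$, where $\gamma_p,\gamma_q$ are its coefficients at $p,q$. The set of these weights is $W$-invariant. The two coefficients of a weight never have opposite signs, and the only nonzero multiples of $\alpha_i$ which occur are $\pm\alpha_i$. By induction on the height, every weight of positive norm is a real root.

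A prenilpotent pair $\beta,\gamma$ of $A$ has $(\beta|\gamma)>0$. So $\beta+\gamma$ is neither a root nor a weight, and the images of the two root groups commute, as required.

Now let $\partial\ne0$ be a derivation of $\mathbb C$. Compose $\psi$ with the ring homomorphism $r\mapsto r+\partial(r)\epsilon$. If $\partial(r)\ne0$, the image of $t_1(r)$ is not semisimple. For an algebraic homomorphism of $G(K^m)$, however, the elements $t_1(u)$ give a rational representation of a torus, so their images are semisimple. $\square$

## References

[BR] H. Ben Messaoud, G. Rousseau, Kac-Moody Lie algebras graded by Kac-Moody root systems, arXiv:1207.4921.

[BT] A. Borel, J. Tits, Homomorphismes "abstraits" de groupes algébriques simples, Ann. of Math. 97 (1973), 499–571.

[Br] M. Bridson, On the semisimplicity of polyhedral isometries, Proc. Amer. Math. Soc. 127 (1999), 2143–2146.

[C] P.-E. Caprace, "Abstract" homomorphisms of split Kac-Moody groups, Mem. Amer. Math. Soc. 198 (2009), no. 924.

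[CM1] P.-E. Caprace, B. Mühlherr, Isomorphisms of Kac-Moody groups, Invent. Math. 161 (2005), 361–388.

[CM2] P.-E. Caprace, B. Mühlherr, Isomorphisms of Kac-Moody groups which preserve bounded subgroups, Adv. Math. 206 (2006), 250–278.

[CR] P.-E. Caprace, B. Rémy, Simplicity and superrigidity of twin building lattices, Invent. Math. 176 (2009), 169–221.

[CRRRV] L. Carbone, K. N. Raghavan, B. Ransingh, K. Roy, S. Viswanath, $\pi$-systems of symmetrizable Kac-Moody algebras, arXiv:1902.06413.

[D] M. Davis, Buildings are CAT(0), in: Geometry and Cohomology in Group Theory, Cambridge University Press, 1998, 108–123.

[FHK] A. Farahmand Parsa, M. Horn, R. Köhl, Isomorphisms and rigidity of arithmetic Kac-Moody groups, J. Lie Theory 26 (2016), 1079–1105.

[FK] A. Farahmand Parsa, R. Köhl, On rigidity of $S$-arithmetic Kac-Moody groups, J. Lie Theory 30 (2020), 9–23.

[H] G. Hainke, Embeddings of algebraic groups in Kac-Moody groups, arXiv:1109.0901.

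[K] V. Kac, Infinite Dimensional Lie Algebras, 3rd edition, Cambridge University Press, 1990.

[KP1] D. Peterson, V. Kac, Infinite flag varieties and conjugacy theorems, Proc. Nat. Acad. Sci. USA 80 (1983), 1778–1782.

[KP2] V. Kac, D. Peterson, Regular functions on certain infinite-dimensional groups, in: Arithmetic and Geometry II, Birkhäuser, 1983, 141–166.

[KP3] V. Kac, D. Peterson, On geometric invariant theory for infinite-dimensional groups, in: Lecture Notes in Math. 1271, Springer, 1987, 109–142.

[Ma] T. Marquis, An Introduction to Kac-Moody Groups over Fields, European Mathematical Society, 2018.

[M] C. Mokler, An analogue of a reductive algebraic monoid, whose unit group is a Kac-Moody group, arXiv:math/0204246.

[Ra] I. Rapinchuk, On linear representations of Chevalley groups over commutative rings, Proc. London Math. Soc. 102 (2011), 951–983.

[Ré] B. Rémy, Groupes de Kac-Moody déployés et presque déployés, Astérisque 277 (2002).

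[St] R. Steinberg, Some consequences of the elementary relations in $SL_n$, Contemp. Math. 45 (1985), 335–350.

[T] J. Tits, Uniqueness and presentation of Kac-Moody groups over fields, J. Algebra 105 (1987), 542–573.
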